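\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}\newcommand{\W}{\mathcal W}\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}\newcommand{\bW}{\mathbf W}\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[CLT for branching processes with interactions]{Central limit theorems for branching processes with interacting neighbours}
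\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study populations of cells arranged in a line, whose births, deaths and changes of trait depend on their neighbours. The interactions have finite range and arbitrary strength, so the branching property fails. We prove that the Kesten--Stigum theory of fluctuations remains valid. With finitely many traits, no irreducibility or spectral assumption is needed. On the event of exponential growth, every pattern count is a finite sum of exponential terms with random coefficients, plus an asymptotically mixed Gaussian remainder. This yields the small, critical and large branching regimes. The main step is to show that the mean semigroup, acting on quasimorphisms of the free monoid, always has essential spectral radius at most one. The results extend to general trait spaces under a condition that concerns only initial populations of bounded size.
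\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a row of cells, each carrying a trait in a space $\X$. The traits evolve in time, and every group of at most $r$ consecutive cells is replaced, at a rate depending on its traits, by a new group which may be longer, shorter or empty. If $r=1$, the cells ignore each other and we have a branching Markov process with non-local reproduction. If $r\geq2$, a cell can stimulate, convert or kill its neighbours. Such models go back to Lindenmayer's work on filamentous organisms \cite{Lin}. They also describe sequences subject to context-dependent mutations, insertions and deletions. For finite $\X$ they are the \emph{random grammars} of Malyshev \cite{Mal}.

We ask how such a population fluctuates when it grows exponentially. For $r=1$ and finitely many traits the answer is classical \cite{KS66,KS67,Ath,Jan}. There are three regimes, called small, critical and large, according to whether the second exponent of the mean semigroup lies below, at or above half of the first. This picture was extended to infinite trait spaces in \cite{AM,RSZ}, to non-local branching in \cite{DH,Yang} and to Crump--Mode--Jagers processes in \cite{IKM}. Our starting point is the work of Cloez and Zalduendo \cite{CZ}, who ask how little one needs to know about the mean semigroup, and treat the first two regimes assuming only its exponential ergodicity and a fourth moment. All these results rest on the independence of distinct families. In infinite dimension they also require a spectral hypothesis, to be checked model by model.

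Neither ingredient is at hand when $r\geq2$. The expected number of occurrences of a pattern depends on those of longer patterns, so that even with two traits the first moment equations do not close. To our knowledge, long time results have been confined to context-free and perturbative situations \cite{Mal,Pet}, and to duplication and mutation models whose equations do close \cite{MLA,LFSB,KE}. The last of these papers proves a central limit theorem for one-letter rules.

Here we dispense with independence, and we prove the spectral property instead of assuming it. We obtain a law of large numbers and the three regimes of fluctuations for \emph{every} random grammar, on the event that it grows exponentially. The grammar may be reducible, and deaths may outweigh births in some contexts.

The reason is one-dimensional. Cutting a row in two perturbs its future only on one segment, and a segment has two ends however long it becomes. This gives a Doeblin--Fortet inequality whose leading constant does not depend on time. The use of such inequalities is standard \cite{Hen}, and a similar effect of dimension one is known for piecewise monotone maps \cite{HK}. That pattern counts are quasimorphisms goes back to Brooks \cite{Bro}. We also borrow the splitting into forward and backward martingale sums from the finite-type theory, a Wasserstein recursion from the contraction method \cite{Ros}, and a lattice argument from Perron--Frobenius theory \cite{Sch}.

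Section~\ref{sec:def} contains the assumptions and the results. The mean semigroup is studied in Section~\ref{sec:mean} and the limit theorems are proved in Section~\ref{sec:proof}. In Section~\ref{sec:app} we verify the assumptions, treat irreducible grammars, and discuss a growing Ising chain and a house of cards model with competition.

We write $\NN=\{0,1,\dots\}$ and $\ii=\sqrt{-1}$. The letter $n$ always denotes an integer. The positive constants $c,C$ may change from line to line.

\section{Assumptions and main results}\label{sec:def}

Let $\X$ be a standard Borel space and $\W=\bigcup_{n\geq0}\X^n$ the set of finite words, including the empty one. We write $xy$ for concatenation, $|x|$ for the length, and $\ell(x)=1+|x|$. Let $(Z_t)_{t\geq0}$ be a time-homogeneous Markov process on $\W$ whose transition kernel is measurable in $(t,x)$. Its law from $x$ is $\PP_x$, its filtration is $(\F_t)$, and its mean semigroup is $M_tF(x)=\EE_x(F(Z_t))$.

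Our main examples are \emph{local systems}. Between replacements, the traits follow independent copies of a c\`adl\`ag Markov process on $\X$, called the motion. Each occurrence in $Z_t$ of a word $u$ with $1\leq|u|\leq r$ is replaced by $v$ at rate $q(u,dv)$, where
\[\sup_u\int\ell(v)^p\,q(u,dv)<\infty\qquad\text{for some }p\in(2,3].\]
A \emph{grammar} is a local system with finite $\X$, no motion and finitely many rules $u\to v$.

Our first assumption replaces the branching property. It says that the descendants of $xy$ are those of $x$ followed by those of $y$, except near the junction.

\begin{assu}\label{A1}
There is $p\in(2,3]$ and, for every $T>0$, a constant $c_T\geq1$ such that the following holds for $t\leq T$.
\begin{itemize}
\item[(a)] If $|x|\leq1$, then $\EE_x(|Z_t|^p)\leq c_T^p$.
\item[(b)] For all $x,y\in\W$ there are random words $U,V,J,J',J''$ such that $UJV$, $UJ'$ and $J''V$ have the laws of $Z_t$ under $\PP_{xy}$, $\PP_x$ and $\PP_y$ respectively, $UJ'$ and $J''V$ are independent, and $\Xi:=|J|+|J'|+|J''|$ satisfies $\EE(\Xi^p)\leq c_T^p$.
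\end{itemize}
\end{assu}

For measurable $F:\W\to\mathbb C$, set
\[D(F)=\sup_{x,y}|F(xy)-F(x)-F(y)|,\qquad |F|_k=\sup_{|x|\leq k}|F(x)|,\qquad\|F\|=D(F)+|F|_1.\]
Our test functions form the Banach space $\B=\{F:\|F\|<\infty\}$ of \emph{quasimorphisms}. It contains $\ell$, the bounded functions and, for bounded measurable $\phi$ on $\X^k$, the pattern count
\[S\phi(x)=\sum_{i=0}^{|x|-k}\phi(x_{i+1},\dots,x_{i+k}),\qquad \|S\phi\|\leq k\sup|\phi|.\]
The case $k=1$ gives the usual integrals against the empirical measure. A linear form on $\B$ is \emph{positive} if it is non-negative on non-negative functions.

The second assumption only matters when $\X$ is infinite.

\begin{assu}\label{A2}
There is $\omega\geq0$ and, for every $k$, a constant $C_k$ with the following property. For every $n\geq1$ there is a finite set $X\subset\W$ such that
\[|M_nF|_k\leq\max_{y\in X}|M_nF(y)|+C_ke^{\omega n}\|F\|,\qquad F\in\B.\]
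\end{assu}

\begin{proposition}\label{prop:local}
Every local system satisfies Assumption~\ref{A1}. It satisfies Assumption~\ref{A2} with $\omega=0$ if $\X$ is finite or, more generally, if for each $s>0$ the laws of the motion at time $s$ form a totally bounded set in total variation.
\end{proposition}

Thus the next three theorems apply with $\omega=0$ to every grammar, and also when the traits follow a Brownian motion on a compact manifold. Assumptions~\ref{A1} and~\ref{A2} are in force from now on.

\begin{thm}[Spectrum of the mean semigroup]\label{thm:spec}
The semigroup $(M_t)$ is locally bounded on $\B$, and the essential spectral radius of $M_1$ is at most $e^\omega$.
\end{thm}

For $b>\omega$, let $\Pi_{>b}$ and $\Pi_{=b}$ be the spectral projections of $M_1$ for the eigenvalues of modulus larger than $e^b$ and equal to $e^b$. They have finite rank, and they commute with every $M_t$ and with complex conjugation. Let $E_{>b}$ be the range of $\Pi_{>b}$ and $E=\bigcup_{b>\omega}E_{>b}$. On each $E_{>b}$, $(M_t)$ is a measurable semigroup of invertible matrices, so $M_t=e^{tA}$ on $E$ for some operator $A$. We call the eigenvalues of $A$ the \emph{exponents}. Only finitely many have real part above a given $b>\omega$, and for all $\eps>0$
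\begin{equation}\label{eq:rest}
\|M_t(I-\Pi_{>b})\|\leq Ce^{(b+\eps)t}.
\end{equation}
With $I-\Pi_{>b}-\Pi_{=b}$ in place of $I-\Pi_{>b}$, this holds for some $\eps<0$. Finally, if $\Pi_{=b}F\neq0$, the Jordan form of $A$ gives $k\in\NN$ and a trigonometric polynomial $t\mapsto g_t\in E\setminus\{0\}$ such that
\begin{equation}\label{eq:jordan}
M_t\Pi_{=b}F=t^ke^{bt}(g_t+o(1)),\qquad t\to\infty.
\end{equation}

Fix any initial word and let $\Lambda=\limsup_n\frac1n\log\ell(Z_n)$.

\begin{thm}[Law of large numbers and expansion]\label{thm:LLN}
Let $F\in\B$. The following holds almost surely on $\{\Lambda>2\omega\}$.
\begin{itemize}
\item[(a)] $\Lambda$ is an exponent. There are a random $\varkappa\in\NN$ and a random positive linear form $\Gamma$, not depending on $F$, such that $\Gamma(\ell)>0$, $\Gamma M_t=e^{\Lambda t}\Gamma$ and
\[n^{-\varkappa}e^{-\Lambda n}F(Z_n)\longrightarrow\Gamma(F).\]
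\item[(b)] The limit $\bW(G)=\lim_n(e^{-nA}G)(Z_n)$ exists for all $G\in E_{>\Lambda/2}$, and the remainder
\[R_t(F):=F(Z_t)-\bW\big(e^{tA}\Pi_{>\Lambda/2}F\big)\]
satisfies $R_n(F)=O(|Z_n|^{1/2+\eps})$ for all $\eps>0$.
\end{itemize}
\end{thm}

Part (b) describes the large branching terms. The next result describes what is left. We say that $X_t\to\sigma\mathcal Z$ \emph{stably on an event} $\mathcal E$ if
\[\EE(Y\one_{\mathcal E}e^{\ii uX_t})\longrightarrow\EE(Y\one_{\mathcal E}e^{-u^2\sigma^2/2})\]
for all $u\in\RR$ and all bounded $\F_\infty$-measurable $Y$. Here and below, $\mathcal Z$ is a standard Gaussian variable independent of the process.

\begin{thm}[Central limit theorem]\label{thm:CLT}
Let $\beta>2\omega$, $d\in\NN$ and $\mathcal E=\{\Lambda=\beta,\ \varkappa=d\}$. Let $F\in\B$ be real.
\begin{itemize}
\item[(a)] If $\Pi_{=\beta/2}F=0$, then $t^{-d/2}e^{-\beta t/2}R_t(F)\to\sigma_s\mathcal Z$ stably on $\mathcal E$.
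\item[(b)] Otherwise, let $k$ be given by \eqref{eq:jordan} with $b=\beta/2$. Then $t^{-k-(d+1)/2}e^{-\beta t/2}R_t(F)\to\sigma_c\mathcal Z$ stably on $\mathcal E$.
\end{itemize}
The variances are linear functions of $\Gamma$, given in \eqref{eq:sigs} and \eqref{eq:sigc}.
\end{thm}

Under irreducibility these results take the classical form, and the limits are non-degenerate. A grammar is \emph{irreducible} if every non-empty word can be derived from every letter by successive rules. It is \emph{supercritical} if $\limsup_t\frac1t\log\EE_x|Z_t|>0$ for some $x$.

\begin{thm}[The three regimes]\label{thm:irr}
Consider an irreducible supercritical grammar started from a non-empty word. There are $\lambda,\rho>0$, a non-negative $h\in\B$ and a positive form $\gamma$ with $\gamma(h)=1$, such that
\[\|e^{-\lambda t}M_tF-\gamma(F)h\|\leq Ce^{-\rho t}\|F\|,\qquad F\in\B.\]
The event that $Z$ never becomes empty has positive probability and coincides almost surely with $\{W>0\}$, where $W=\lim_n e^{-\lambda n}h(Z_n)$. On this event $\Lambda=\lambda$, $\varkappa=0$ and $\Gamma=W\gamma$.

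Let $F\in\B$ be real and unbounded, and put $Y_t=F(Z_t)-e^{\lambda t}\gamma(F)W$. Let $b$ be the largest positive number with $\Pi_{=b}(F-\gamma(F)h)\neq0$, and take $k,g_t$ from \eqref{eq:jordan}. If there is no such number, put $b=0$.
\begin{enumerate}
\item (Small branching case) If $2b<\lambda$, then $e^{-\lambda t/2}Y_t\to\sigma\sqrt W\mathcal Z$ in law, for a constant $\sigma>0$.
\item (Critical branching case) If $2b=\lambda$, then $t^{-k-1/2}e^{-\lambda t/2}Y_t\to\sigma\sqrt W\mathcal Z$ in law, for a constant $\sigma>0$.
\item (Large branching case) If $2b>\lambda$, then $n^{-k}e^{-bn}Y_n-\bW(g_n)\to0$ almost surely, and each $\bW(g_t)$ has positive variance.
\end{enumerate}
\end{thm}

Unlike \cite{CZ}, we do not allow unbounded weights on the traits and we give no speed of convergence. Almost sure statements are made along integer times, while convergence in law holds along real times.

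\begin{remark}
Let $r=1$ and assume the ergodicity hypothesis of \cite{CZ} with $V\equiv1$, growth rate $\lambda$ and gap $\rho$. The functions $S\phi$ with $k=1$ form a closed invariant subspace, on which $(M_t)$ is the usual mean semigroup. On the quotient, $D$ is an equivalent norm and $D(M_tF)\leq D(F)$. So Theorem~\ref{thm:spec} holds with $\omega=\max(0,\lambda-\rho)$, and Assumption~\ref{A2} is used only through that theorem. The condition $\lambda>2\omega$ is then their small branching condition $2\rho>\lambda$.
\end{remark}

\section{Properties of the mean semigroup}\label{sec:mean}

\subsection{Proof of Theorem~\ref{thm:spec}}
In Assumption~\ref{A1}(b) we have $|UJV|\leq|UJ'|+|J''V|+\Xi$. Minkowski's inequality and induction on $|x|$ therefore give
\begin{equation}\label{eq:mom}
\EE_x(\ell(Z_t)^p)\leq C_T\,\ell(x)^p,\qquad t\leq T.
\end{equation}
Cutting a word into blocks of length at most $k$ shows that
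\begin{equation}\label{eq:cut}
|F(x)|\leq(1+|x|/k)(D(F)+|F|_k).
\end{equation}
In particular $|F|\leq\|F\|\ell$, so a positive form $\alpha$ has norm at most $\alpha(\ell)$. Next, splitting $UJV$, $UJ'$ and $J''V$ into their pieces costs $4D(F)$, after which $F(U)$ and $F(V)$ cancel. Applying \eqref{eq:cut} to $J,J',J''$ gives
\begin{equation}\label{eq:seam}
|F(UJV)-F(UJ')-F(J''V)|\leq4D(F)+(3+\Xi/k)(D(F)+|F|_k).
\end{equation}

\begin{lemma}\label{lem:DF}
If $t\leq T$ and $k\geq c_T$, then $\|M_tF\|\leq10D(F)+6|F|_k$ for all $F\in\B$.
\end{lemma}

\begin{proof}
Taking expectations in \eqref{eq:seam} gives $D(M_tF)\leq8D(F)+4|F|_k$. Assumption~\ref{A1}(a) and \eqref{eq:cut} give $|M_tF|_1\leq2D(F)+2|F|_k$.
\end{proof}

Since $|F|_k\leq(k+1)\|F\|$, the semigroup is locally bounded. What matters is that the constant $10$ does not depend on $T$.

Let $\alpha_n$ be the infimum of the numbers $a$ such that the image under $M_n$ of the unit ball is covered by finitely many sets of diameter at most $a$. By Nussbaum's formula \cite{Nus}, the essential spectral radius of $M_1$ is $\lim_n\alpha_n^{1/n}$. Outside the closed disc of that radius, the spectrum consists of isolated eigenvalues of finite algebraic multiplicity.

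Fix integers $T\geq1$ and $k\geq c_T$. Split the unit ball into finitely many parts whose images under $M_n$ have diameter at most $\alpha_n+1$. Refine this partition so that each of the numbers $M_nF(y)$, $y\in X$, of Assumption~\ref{A2} varies by at most $1$ on each part. For $F,F'$ in the same part we then have $|M_n(F-F')|_k\leq1+2C_ke^{\omega n}$. Lemma~\ref{lem:DF} yields
\[\alpha_{n+T}\leq10\alpha_n+Ce^{\omega n},\]
where $C$ depends on $T$ but not on $n$. Hence $\lim_n\alpha_n^{1/n}\leq\max(10^{1/T},e^\omega)$, and it remains to let $T\to\infty$. \qed

\subsection{Absence of oscillations}
We will twice use the following way of averaging. Cut $x$ after the positions congruent to $j$ modulo $k$. This produces at most $|x|/k+2$ blocks, all of length $k$ except possibly two shorter ones. As $j$ varies, each factor of length $k$ of $x$ appears exactly once as a block. Averaging over $j$ gives
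\begin{equation}\label{eq:avg}
\Big|F-\tfrac1kS(F|_{\X^k})\Big|\leq D(F)(\ell/k+1)+2|F|_k.
\end{equation}

\begin{lemma}\label{lem:osc}
Let $\beta>\omega$. Suppose that a positive form $\mu$ is a finite sum $\sum_\theta\mu^\theta$ of bounded forms with $\mu^\theta M_t=e^{(\beta+\ii\theta)t}\mu^\theta$, $\theta\in\RR$. Then $\mu M_t=e^{\beta t}\mu$.
\end{lemma}

\begin{proof}
We first show that the differences of positive forms vanishing on bounded functions form a vector lattice. Given such a positive form $\alpha$, put $\hat\alpha(\phi)=\alpha(S\phi)$. Adding dummy variables to $\phi$ changes $S\phi$ by a bounded function. So $\hat\alpha$ is a positive shift-invariant form on the bounded cylinder functions of $\X^{\ZZ}$. By \eqref{eq:avg},
\[\alpha(F)=\lim_k\tfrac1k\hat\alpha(F|_{\X^k}).\]
Conversely, let $m$ be a positive shift-invariant form on cylinder functions. The sequence $m(F|_{\X^k})$ is additive in $k$ up to a bounded error. So the same limit defines a positive form $\alpha$ that vanishes on bounded functions, and $\hat\alpha=m$. Differences of positive forms on cylinder functions form a vector lattice, by the Riesz--Kantorovich formula, and the shift preserves its lattice operations. The claim follows.

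Put $T_t\alpha=e^{-\beta t}\alpha M_t$. For $F\geq0$, the trigonometric polynomial $t\mapsto T_t\mu(F)$ is non-negative, so $|\mu^\theta(F)|\leq\mu^0(F)$ for all $\theta$. Thus $0\leq\mu\leq C\mu^0$. Since $M_11=1$ and $\beta>0$, we have $\mu^0(1)=0$, so $\mu^0$ vanishes on bounded functions. Therefore
\[\mathcal I=\{\alpha:\ -C\mu^0\leq\alpha\leq C\mu^0\text{ for some }C\}\]
is a vector lattice. It contains $\mu$, and $T_t$ acts on it positively, with bounded orbits.

For $\alpha\in\mathcal I$, boundedness of the orbit forces $\alpha\Pi_{>\beta}=0$, and forces $P\alpha:=\alpha\Pi_{=\beta}$ to be a sum of left eigenvectors of $A$. Choose $t_n\to\infty$ with $e^{\ii\theta t_n}\to1$ for every exponent $\beta+\ii\theta$. Then $P\alpha=\lim_nT_{t_n}\alpha$, so $P$ is a positive projection of $\mathcal I$. Its range is a finite-dimensional vector lattice, in which the supremum of $\alpha$ and $\alpha'$ is $P(\alpha\vee\alpha')$. Its positive cone is closed, so it is isomorphic to some $\RR^m$ with the usual order \cite[Chapter II]{Sch}.

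On this range, $T_t$ is positive and so is its inverse $\lim_nT_{t_n-t}$. Hence $T_t$ permutes the coordinate axes. By continuity in $t$ it fixes each axis, and acts on it as $e^{at}$ for some real $a$. Since $T_{t_n}\to I$, we get $a=0$. As $\mu=P\mu$, this proves the lemma.
\end{proof}

\section{Proof of the limit theorems}\label{sec:proof}

\subsection{Fluctuations over one unit of time}
For real $F\in\B$ and an integer $K\geq1$, set
\[vF(x)=\Var_x(F(Z_1)),\qquad v_KF=\tfrac1KS(vF|_{\X^K}).\]
The following lemma plays the role of the independence of families.

\begin{lemma}\label{lem:step}
There are $C,\delta>0$ such that, for all real $F\in\B$, $x\in\W$, $t\leq1$ and $K\geq1$,
\begin{align}
\Var_x(F(Z_t))&\leq C\|F\|^2\ell(x),\label{eq:var}\\
|vF(x)-v_KF(x)|&\leq C\|F\|^2\big(K^{-1/2}\ell(x)+K\big),\label{eq:vK}\\
\big|\EE_x\big(e^{\ii(F(Z_1)-M_1F(x))}\big)-e^{-vF(x)/2}\big|&\leq C\|F\|^{2+\delta}\ell(x).\label{eq:char}
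\end{align}
\end{lemma}

\begin{proof}
Take $\|F\|=1$. Let $\pi_x$ be the law of $F(Z_t)-M_tF(x)$ under $\PP_x$, and let $\mathbf d$ be the $L^2$ Wasserstein distance. By \eqref{eq:seam} with $k=1$,
\[\mathbf d(\pi_{xy},\pi_x*\pi_y)\leq7+c_1.\]
For centred laws, independent couplings give $\mathbf d(\pi*\pi',\nu*\nu')^2\leq\mathbf d(\pi,\nu)^2+\mathbf d(\pi',\nu')^2$. Let $d_m$ be the supremum of $\mathbf d(\pi_x,\pi_{y_1}*\dots*\pi_{y_N})$ over all decompositions $x=y_1\cdots y_N$ with $1\leq N\leq2^m$. Then $d_0=0$, and halving the list of blocks gives $d_m\leq\sqrt2\,d_{m-1}+7+c_1$. Hence, for every decomposition,
\begin{equation}\label{eq:blocks}
\mathbf d(\pi_x,\pi_{y_1}*\dots*\pi_{y_N})\leq C\sqrt{N-1}.
\end{equation}
Blocks of length one give \eqref{eq:var}. Now take $t=1$. Standard deviations differ by at most the distance $\mathbf d$, so for non-empty blocks
\begin{equation}\label{eq:varblocks}
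\Big|vF(x)-\sum_ivF(y_i)\Big|\leq C\sqrt{(N-1)\ell(x)}.
\end{equation}
Apply this to the $K$ cuttings described before \eqref{eq:avg}, and average. The right-hand side is at most $C(K^{-1/2}\ell(x)+K^{1/2})$, and the short blocks contribute at most $CK$. This proves \eqref{eq:vK}.

It remains to prove \eqref{eq:char} for $uF$ with $0<u\leq1$, the case $u>1$ being trivial. Cut $x$ into $N\leq1+|x|/K$ blocks of length at most $K$. Let $X$ have law $\pi_x$, and couple it optimally with a sum $Y=\sum Y_i$ of independent variables of laws $\pi_{y_i}$. Both variables are centred, and the derivative of $e^{\ii uz}-1-\ii uz$ has modulus at most $u^2|z|$. Thus
\[|\EE e^{\ii uX}-\EE e^{\ii uY}|\leq u^2\|X-Y\|_2(\|X\|_2+\|Y\|_2)\leq Cu^2K^{-1/2}\ell(x).\]
By \eqref{eq:varblocks}, the same bound holds for $|e^{-u^2\Var X/2}-e^{-u^2\Var Y/2}|$. Taylor's formula and \eqref{eq:mom} give
\[|\EE e^{\ii uY}-e^{-u^2\Var Y/2}|\leq2u^p\sum_i\EE|Y_i|^p\leq Cu^pK^p\ell(x).\]
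Choose $\delta=(p-2)/(2p+1)$ and $K=\lceil u^{-2\delta}\rceil$.
\end{proof}

By \eqref{eq:var}, $\|v_KF\|\leq CK\|F\|^2$. Let $\Gamma$ be a positive form vanishing on bounded functions. By \eqref{eq:vK}, the limit
\[Q_\Gamma(F)=\lim_K\Gamma(v_KF)\]
exists. It is a non-negative quadratic form in $F$, and
\begin{equation}\label{eq:Q}
Q_\Gamma(F)\leq C\Gamma(\ell)\|F\|^2,\qquad|Q_\Gamma(F)-\Gamma(v_KF)|\leq CK^{-1/2}\Gamma(\ell)\|F\|^2.
\end{equation}

\subsection{Martingales and proof of Theorem~\ref{thm:LLN}}
Fix $\beta>2\omega$, $d\in\NN$ and $L\geq1$. Put $\Pi=\Pi_{>\beta/2}$, $a(t)=(1+t)^de^{\beta t}$ and
\[\Omega_t=\{\ell(Z_j)\leq La(j)\text{ for all integers }j\leq t\},\qquad\Omega_\infty=\bigcap_t\Omega_t.\]
Constants may now depend on these parameters and on the initial word. Define
\[\Delta_t(G)=\one_{\Omega_t}\big(G(Z_{t+1})-M_1G(Z_t)\big).\]
The Markov property, \eqref{eq:mom} and \eqref{eq:var} give, for all real $t\geq0$,
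\begin{equation}\label{eq:Delta}
\EE(\one_{\Omega_t}\ell(Z_t)^2)\leq Ca(t)^2,\qquad\EE|\Delta_t(G)|^2\leq C\|G\|^2a(t).
\end{equation}
To $F\in\B$ we associate the functions
\[G_i=M_i(F-\Pi F)\quad(i\geq0),\qquad G_i=-e^{iA}\Pi F\quad(i<0).\]
Finally, we write $t=n+s$ with $s\in[0,1)$, and $t_j=s+j$.

\begin{proposition}\label{prop:exp}
Almost surely on $\Omega_\infty$, the limit $\bW(G)=\lim_j(e^{-jA}G)(Z_j)$ exists for all $G\in E_{>\beta/2}$. Put $\nu_t(F)=\bW(e^{tA}\Pi F)$. For each $F$ and $t$, almost surely on $\Omega_\infty$,
\begin{equation}\label{eq:series}
F(Z_t)-\nu_t(F)=G_n(Z_s)+\sum_{j\geq0}\Delta_{t_j}(G_{n-1-j}).
\end{equation}
The series converges in $L^2$, and for each $\eps>0$
\begin{equation}\label{eq:L2}
\|\one_{\Omega_\infty}(F(Z_t)-\nu_t(F))\|_2\leq C\|F\|e^{(\beta/2+\eps)t}.
\end{equation}
\end{proposition}

\begin{proof}
There is $\eps_0>0$ such that $\|e^{-tA}\|\leq Ce^{-(\beta/2+\eps_0)t}$ on $E_{>\beta/2}$. For $G$ in this space, $m_t=(e^{-tA}G)(Z_t)$ is a martingale, and on $\Omega_\infty$
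\[m_{t+1}-m_t=\Delta_t(e^{-(t+1)A}G).\]
By \eqref{eq:Delta}, the right-hand side is exponentially small in $L^2$. By \eqref{eq:var}, so is $\one_{\Omega_j}(m_{j+s}-m_j)$. Hence $m_j$ and $m_{j+s}$ converge almost surely on $\Omega_\infty$ to the same limit. Taking $G=e^{tA}\Pi F$, we obtain
\[\Pi F(Z_t)-\nu_t(F)=\sum_{j\geq n}\Delta_{t_j}(G_{n-1-j}).\]
The terms with $j<n$ telescope to $(F-\Pi F)(Z_t)-G_n(Z_s)$. This proves \eqref{eq:series}.

We have $\|G_i\|\leq C\|F\|e^{(\beta/2+\eps)i}$ for $i\geq0$, by \eqref{eq:rest}, and $\|G_i\|\leq C\|F\|e^{(\beta/2+\eps_0)i}$ for $i<0$. Summing the $L^2$ norms given by \eqref{eq:Delta} proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
Since $\EE\ell(Z_n)$ grows at most exponentially, $\Lambda$ is almost surely finite. Apply Proposition~\ref{prop:exp} with $d=0$, all rational $\beta>2\omega$ and all integers $L$. Suppose that $\Lambda>2\omega$. For every rational $\beta>\Lambda$ one of the events $\Omega_\infty$ occurs, and $\Pi_{>\beta/2}=\Pi_{>\Lambda/2}$ when $\beta$ is close enough to $\Lambda$. So $\bW$ exists on $E_{>\Lambda/2}$. The Borel--Cantelli lemma and \eqref{eq:L2} give, for all $\eps>0$,
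\begin{equation}\label{eq:as}
F(Z_n)=\nu_n(F)+O(e^{(\Lambda/2+\eps)n}).
\end{equation}
Use this for $F=\ell$, and for a basis of $E_{>\Lambda/2}$ together with $|F|\leq\|F\|\ell$. Up to the error in \eqref{eq:as}, $\ell(Z_n)$ and $\|\nu_n\|$ are then bounded by constant multiples of each other. Thus $\limsup_n\frac1n\log\|\nu_n\|=\Lambda$. The Jordan form of $A$ now gives $\varkappa\in\NN$ such that, in norm,
\begin{equation}\label{eq:nu}
t^{-\varkappa}e^{-\Lambda t}\nu_t=\sum_\theta e^{\ii\theta t}\mu^\theta+o(1).
\end{equation}
Here the sum is finite, and the $\mu^\theta$ are non-zero left eigenvectors for distinct exponents $\Lambda+\ii\theta$.

Let $\Gamma=\sum_\theta\mu^\theta$, which is not zero. Take integers $n\to\infty$ along which every $e^{\ii\theta n}$ tends to $1$. Then \eqref{eq:as} shows that $\Gamma(F)\geq0$ almost surely, for each $F\geq0$. Since $\Gamma$ factors through one of countably many finite rank projections, countably many $F$ suffice to conclude that $\Gamma$ is almost surely positive. By Lemma~\ref{lem:osc}, the sum in \eqref{eq:nu} is constant and equal to $\Gamma$. As $\Gamma(\ell)\geq\|\Gamma\|>0$, part (a) follows, and then (b) follows from \eqref{eq:as}.
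\end{proof}

\subsection{Proof of Theorem~\ref{thm:CLT}}
We keep the above notation, with the values of $\beta$ and $d$ in the theorem. The events $\Omega_\infty$ increase with $L$, and their union contains $\mathcal E$ up to a null set. So we may fix $L$. Let $\Gamma^*=\one_{\mathcal E\cap\Omega_\infty}\Gamma$ and $Q^*=Q_{\Gamma^*}$. These make sense because $\Gamma M_1=e^\Lambda\Gamma$ implies that $\Gamma$ vanishes on bounded functions. Note that $\Gamma^*(\ell)\leq L$.

\emph{Step 1: conditional variances.} We claim that
\begin{equation}\label{eq:eta}
\eta(m):=\sup_{t\geq m}\ \sup_{\|G\|\leq1}\EE\Big|\one_{\Omega_t}\frac{vG(Z_t)}{a(t)}-Q^*(G)\Big|\xrightarrow[m\to\infty]{}0,
\end{equation}
where $G$ is real. First, $\|\nu_t/a(t)-\Gamma^*\|\to0$ almost surely on $\Omega_\infty$. On $\mathcal E$ this is \eqref{eq:nu}. On $\Omega_\infty\setminus\mathcal E$, Theorem~\ref{thm:LLN} gives $\ell(Z_n)=o(a(n))$. Then \eqref{eq:L2}, applied to a basis of $E_{>\beta/2}$, gives $\|\nu_n\|=o(a(n))$, and this extends to real times because $\nu_{n+s}=\nu_nM_s$.

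Together with \eqref{eq:L2} and $\PP(\Omega_t\setminus\Omega_\infty)\to0$, this shows that
\[\one_{\Omega_t}H(Z_t)/a(t)-\Gamma^*(H)\longrightarrow0\]
in probability, uniformly over $\|H\|\leq1$. By \eqref{eq:Delta} these variables are bounded in $L^2$, so the convergence is also uniform in $L^1$. Apply this to $H=v_KG$. By \eqref{eq:vK} and \eqref{eq:Q}, $\limsup_m\eta(m)\leq CK^{-1/2}$ for every $K$, which proves \eqref{eq:eta}.

\emph{Step 2: the limiting variance.} Let $\mathcal S_t^2=a(t)$ in case (a), and $\mathcal S_t^2=t^{2k+1}a(t)$ in case (b). Fix $u\in\RR$ and put
\[H_j=u\,G_{n-1-j}/\mathcal S_t,\qquad w_j=a(t_j)\|H_j\|^2.\]
With $i=n-1-j$, we have
\[\frac{a(t_j)}{a(t)}=e^{-\beta(i+1)}\Big(\frac{t-i}{1+t}\Big)^d.\]
In case (a), $\|G_i\|\leq Ce^{\beta i/2-\eps|i|}$ for some $\eps>0$ and all $i\in\ZZ$. In case (b) this still holds for $i<0$, whereas $G_i=i^ke^{\beta i/2}(g_i+o(1))$ as $i\to+\infty$.

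In both cases it follows that $\sum_jw_j\leq C$ for $t\geq1$, that $\|G_n\|/\mathcal S_t\to0$, and that $\|H_j\|\to0$ for each fixed $j$ as $t\to\infty$. Since $\|H_j\|^2\leq Ce^{-\beta j}$, we even have $\sup_j\|H_j\|\to0$. Moreover, almost surely,
\begin{equation}\label{eq:sumQ}
\sum_ja(t_j)Q^*(H_j)\longrightarrow u^2\sigma^2\one_{\mathcal E\cap\Omega_\infty}.
\end{equation}
In case (a) this follows by dominated convergence, with $\sigma^2$ equal to
\begin{equation}\label{eq:sigs}
\sigma_s^2=\sum_{i\in\ZZ}e^{-\beta(i+1)}Q_\Gamma(G_i).
\end{equation}
In case (b), $i\mapsto Q_\Gamma(g_i)$ is a trigonometric polynomial, so it has a Ces\`aro limit. Summation by parts gives \eqref{eq:sumQ} with $\sigma^2$ equal to
\begin{equation}\label{eq:sigc}
\sigma_c^2=e^{-\beta}\int_0^1z^{2k}(1-z)^d\,dz\ \lim_{N\to\infty}\frac1N\sum_{i=0}^{N-1}Q_\Gamma(g_i).
\end{equation}

\emph{Step 3: characteristic functions.} Let $Y$ be $\F_{m_0}$-measurable with $|Y|\leq1$, and fix an integer $m\geq m_0$. For $j\geq m$, define
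\[\varphi_j=\exp\Big(-\frac{a(t_j)}{2a(m)}\one_{\Omega_m}vH_j(Z_m)\Big).\]
These variables are $\F_m$-measurable and lie in $[0,1]$. By \eqref{eq:char}, \eqref{eq:Delta} and two uses of \eqref{eq:eta},
\[\EE\Big|\EE\big(e^{\ii\Delta_{t_j}(H_j)}\mid\F_{t_j}\big)-\varphi_j\Big|\leq w_j\big(C\|H_j\|^\delta+\eta(m)\big).\]
In the product $Y\prod_{j=m}^Ne^{\ii\Delta_{t_j}(H_j)}$, replace the factors by the $\varphi_j$ one at a time, starting from the last. When the $j$th factor is replaced, all the others are $\F_{t_j}$-measurable and have modulus at most $1$. So the errors in expectation are bounded as in the last display. Letting $N\to\infty$, we get
\[\Big|\EE\Big(Ye^{\ii\sum_{j\geq m}\Delta_{t_j}(H_j)}\Big)-\EE\Big(Y\prod_{j\geq m}\varphi_j\Big)\Big|\leq C\big(\sup_j\|H_j\|^\delta+\eta(m)\big).\]
By \eqref{eq:eta}, $\prod_{j\geq m}\varphi_j$ is within $C\eta(m)$, in $L^1$, of $\exp(-\frac12\sum_{j\geq m}a(t_j)Q^*(H_j))$. The terms with $j<m$ vanish as $t\to\infty$, both in the random series and in \eqref{eq:sumQ}. Letting $t\to\infty$ and then $m\to\infty$, we obtain
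\[\EE\Big(Ye^{\ii\sum_{j\geq0}\Delta_{t_j}(H_j)}\Big)\longrightarrow\EE\Big(Y\exp\big(-\tfrac12u^2\sigma^2\one_{\mathcal E\cap\Omega_\infty}\big)\Big).\]
By density in $L^1$, this holds for all bounded $\F_\infty$-measurable $Y$. Replace $Y$ by $Y\one_{\mathcal E\cap\Omega_\infty}$ and use \eqref{eq:series}, where $G_n(Z_s)/\mathcal S_t\to0$ in $L^2$. Letting $L\to\infty$ completes the proof. \qed

\section{Applications}\label{sec:app}

\subsection{Local systems}
\begin{proof}[Proof of Proposition~\ref{prop:local}]
We run five words $U,V,J,J',J''$, starting from $U=x$, $V=y$ and three empty words. All their cells move independently. An occurrence contained in $U$, or in $V$, is replaced there at the prescribed rate.

Every other occurrence in one of the three words $UJV$, $UJ'$, $J''V$ has its own clock, with the prescribed rate. When such a clock rings, we first remove the last $\min(r,|U|)$ cells of $U$ and place copies of them at the start of both $J$ and $J'$. Likewise, we remove the first $\min(r,|V|)$ cells of $V$ and place copies at the end of both $J$ and $J''$. This leaves the three words unchanged. The occurrence now lies inside $J$, $J'$ or $J''$, and we replace it there.

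Each of the three words evolves as the local system. The words $UJ'$ and $J''V$ share no cell and no clock, so they are independent. There are at most $r(\Xi+r)$ clocks of the second kind, and a ring producing $v$ increases $\Xi$ by at most $4r+|v|$. Since
\[(1+\Xi+4r+|v|)^p-(1+\Xi)^p\leq C(1+\Xi)^{p-1}\ell(v)^p,\]
the drift of $(1+\Xi)^p$ is at most $C(1+\Xi)^p$. The same estimate holds for $\ell(Z_t)^p$. Stopping and Gronwall's lemma give non-explosion and Assumption~\ref{A1}.

If $\X$ is finite, Assumption~\ref{A2} holds with $X=\{y:|y|\leq k\}$. Now suppose that the laws of the motion are totally bounded, and let $|x|\leq k$. A replacement occurs before time $s$ with probability at most $Cks$. So the law of $Z_s$ is within $Cks$, in total variation, of a product of laws of the motion, and these products form a totally bounded set. Markov kernels contract total variation and $s$ is arbitrary. Hence the laws $p_x$ of $Z_1$ under $\PP_x$, $|x|\leq k$, form a totally bounded set. By \eqref{eq:mom} and the Cauchy--Schwarz inequality, for $|x|,|y|\leq k$,
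\[|M_nF(x)-M_nF(y)|\leq C(k+1)\|M_{n-1}\|\,\|F\|\,\|p_x-p_y\|_{TV}^{1/2}.\]
Take for $X$ a net so fine that the right-hand side is at most $\|F\|$.
\end{proof}

\subsection{Irreducible grammars}
Here $\omega=0$. Non-zero elements of $E$ are unbounded, because bounded functions have bounded orbits under $(M_t)$.

\begin{lemma}\label{lem:quiet}
Consider an irreducible grammar and $T>0$. Let $H,G\in\B$ be unbounded, with $H\geq0$ and $G$ real. There are $c,C>0$ such that, for all $x$,
\[M_TH(x)\geq c|x|-C,\qquad\Var_x(G(Z_T))\geq c|x|-C.\]
\end{lemma}

\begin{proof}
Fix a word $w$ with $|w|\geq2$, and a derivation of $w$ from each letter. Cut from $x$ as many consecutive blocks $u_ia_iu_i'$ as possible, where $a_i$ is a letter and $|u_i|=|u_i'|=r$. Call block $i$ \emph{quiet} if, during $[0,T]$, no cell of $u_i$ or $u_i'$ takes part in a replacement, and the part between them either is left untouched ($\xi_i=0$) or undergoes exactly the chosen derivation of $w$ ($\xi_i=1$). Each cell takes part in replacements at a bounded rate, so each block is quiet with probability at least $c$.

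Let $\mathcal G$ be generated by the set of quiet blocks and the history outside their central parts. The density of a history is the product of the rates of its replacements, times the exponential of minus the integrated total rate. An occurrence that meets the central part of a quiet block is contained in that block. So the density factorises, and given $\mathcal G$ the $\xi_i$ of the quiet blocks are independent. The law of $\xi_i$ depends only on $u_ia_iu_i'$, which takes finitely many values. Thus $c\leq\PP(\xi_i=1\mid\mathcal G)\leq1-c$ for some $c>0$.

For the first bound, choose $w$ with $H(w)\geq2D(H)+1$. The word $Z_T$ contains $\sum\xi_i$ disjoint copies of $w$, and $H\geq0$. So $H(Z_T)\geq\sum\xi_i$, and we take expectations.

For the second, change the sign of $G$ if necessary and choose $w$ with $G(w)-G(a)\geq4D(G)+1$ for all letters $a$. Switching $\xi_i$ from $0$ to $1$ then increases $G(Z_T)$ by at least $1$. Given $\mathcal G$, the covariance of $G(Z_T)$ and $\xi_i$ is therefore at least $\Var(\xi_i\mid\mathcal G)$. Bessel's inequality gives $\Var(G(Z_T)\mid\mathcal G)\geq\sum_i\Var(\xi_i\mid\mathcal G)$, and we take expectations again.
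\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
\emph{The leading exponent.} By supercriticality and \eqref{eq:rest}, there is at least one exponent. Let $\lambda>0$ be the largest real part of an exponent. Write $M_t=t^de^{\lambda t}(P_t+o(1))$, where $P_t$ is a non-zero trigonometric polynomial of operators. From $|M_tF|\leq\|F\|M_t\ell$ and almost periodicity we get $|P_tF|\leq\|F\|P_t\ell$. So $P_t\ell$ is non-negative and not identically zero. Its time average $h$ is a non-zero, non-negative function with $M_th=e^{\lambda t}h$. Lemma~\ref{lem:quiet} gives $h(x)\geq c|x|-C$. Therefore
\begin{equation}\label{eq:ell}
M_t\ell\leq C(e^{\lambda t}h+1),
\end{equation}
and $d=0$. That is, $A$ has no non-trivial Jordan block with real part $\lambda$.

Let $g$ be an eigenfunction for an exponent $\lambda+\ii\theta$, and let $f$ be its real or imaginary part. Choose $T>0$ with $\theta T\in2\pi\ZZ$, so that $M_Tf=e^{\lambda T}f$. If $zh-f$ is bounded below for some real $z$, then applying $e^{-\lambda nT}M_{nT}$ and letting $n\to\infty$ shows that $zh-f\geq0$. The set of such $z$ is thus closed and bounded below. It is non-empty because $\ell\leq C(h+1)$. Let $z_0$ be its minimum and $H=z_0h-f$. If $H\neq0$, then $H$ is unbounded, and Lemma~\ref{lem:quiet} gives $H=e^{-\lambda T}M_TH\geq ch-C$. This contradicts minimality.

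So $g$ is a multiple of $h$ and $\theta=0$. Define $\gamma$ by $\Pi_{=\lambda}F=\gamma(F)h$. Exponential convergence follows from Theorem~\ref{thm:spec}, and it implies that $\gamma$ is positive.

\emph{Survival.} For $G\in E_{>\lambda/2}$, \eqref{eq:var} and \eqref{eq:ell} show that the martingale $(e^{-nA}G)(Z_n)$ is bounded in $L^2$, with variance at most $C\ell(x)$ under $\PP_x$. In particular,
\[\PP_x(W=0)\leq C\ell(x)/h(x)^2\longrightarrow0\qquad\text{as }|x|\to\infty.\]
By the Markov property, $W>0$ almost surely on $\{\sup_n|Z_n|=\infty\}$. From any non-empty word, arbitrarily long words can be reached in unit time with positive probability. Since there are finitely many words of each length, this event is almost surely the event of survival, and it has positive probability.

On $\{W>0\}$, $\ell(Z_n)$ is of the same order as $h(Z_n)\sim We^{\lambda n}$. So $\Lambda=\lambda$ and $\varkappa=0$. The relation $\Gamma=e^{-\lambda t}\Gamma M_t$ gives $\Gamma=\Gamma(h)\gamma=W\gamma$. On extinction, $\bW=0$ and $Y_t$ is bounded. The three convergences now follow from Theorems~\ref{thm:LLN} and~\ref{thm:CLT}, with $Q_\Gamma=WQ_\gamma$.

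\emph{Non-degeneracy.} By Lemma~\ref{lem:quiet}, $Q_\gamma(G)\geq c\gamma(\ell)>0$ for every real unbounded $G\in\B$, with $c$ depending on $G$. In the small case, either $\gamma(F)=0$ and $G_0=F$, or $G_{-1}$ is a non-zero multiple of $h$. So one term of \eqref{eq:sigs} is positive. In the critical case, $Q_\gamma(g_i)$ is a non-negative almost periodic sequence that is positive at $i=0$, so its mean in \eqref{eq:sigc} is positive. In the large case, the variance of $\bW(g_t)$ is at least that of the second increment of its martingale, namely $\EE_x\big(v(e^{-2A}g_t)(Z_1)\big)$. This is positive by Lemma~\ref{lem:quiet}, since $Z_1$ can be arbitrarily long.
\end{proof}

\subsection{A growing Ising chain}
Let $\X=\{-1,1\}$, $\lambda>0$ and $0\leq\vartheta<1$. Take the rules $a\to aa$ at rate $\lambda$ and $a\to-a$ at rate $(1-\vartheta)/2$. For $a\neq a'$, add $aa'\to aa$ and $aa'\to a'a'$, each at rate $\vartheta/2$. This is Glauber dynamics with cell division, and the grammar is irreducible.

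The length is an eigenfunction with eigenvalue $\lambda$. The two imitation rules have opposite effects on the magnetisation $\sum_ix_i$, which is therefore an eigenfunction with eigenvalue $\lambda-1+\vartheta$. It is in the small, critical or large case according to whether $2(1-\vartheta)$ is larger than, equal to or smaller than $\lambda$. For $\lambda<2$, all three regimes thus occur as the interaction strengthens.

Further rules, for instance divisions and deaths that depend on the neighbours, destroy these explicit formulas. Theorem~\ref{thm:irr} still applies as long as the grammar is supercritical.

\subsection{The house of cards model with competition}
We end with an interacting version of the example in \cite{CZ}. Let $\X=[0,1]$, with no motion. A cell of trait $a$ is replaced by $j$ copies of itself at rate $\tau_j(a)$, for finitely many $j\in\NN$. At a constant rate it gives birth, next to itself, to a mutant with a uniform trait. In addition, it is killed by each neighbour at a rate depending on the two traits. All rates are continuous. We claim that Assumption~\ref{A2} holds with
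\[\omega=\max\Big(0,\ \max_a\sum_j(j-1)\tau_j(a)\Big).\]

Fix $n$, and take two words $x,x'$ of the same length $k$ whose traits differ by at most $\eps$. Couple the corresponding clocks maximally, and give corresponding mutants the same trait. By uniform continuity of the rates, the two processes make the same moves up to time $n$, except on an event whose probability tends to $0$ with $\eps$.

When they make the same moves, they differ only at the unmutated descendants of the initial cells. The expected number of these is at most $ke^{\omega n}$, and changing one letter changes $F$ by at most $4\|F\|$. Bounding the contribution of the exceptional event by \eqref{eq:mom} and the Cauchy--Schwarz inequality, we get, for small $\eps$,
\[|M_nF(x)-M_nF(x')|\leq(4ke^{\omega n}+1)\|F\|.\]
Taking for $X$ an $\eps$-net of the words of length at most $k$ proves the claim.

Theorems~\ref{thm:LLN} and~\ref{thm:CLT} therefore hold on $\{\Lambda>2\omega\}$, whatever the strength of the competition. By comparison with a linear birth and death process, this event has positive probability when mutant births are frequent enough.

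\end{document}
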